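\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\Cg}{\mathscr C^\alpha_g}
\newcommand{\Cs}{C^\infty_{c,\sigma}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Transport noise and non-Newtonian fluids]
{Rough Transport Noise and Multi-Valued Non-Newtonian Fluids with No-Slip Boundary}
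\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence and stability of weak solutions for incompressible fluids with a maximal-monotone constitutive law of index $p$, driven by rough transport noise in a bounded domain of dimension $d\in\{2,3\}$ with no-slip boundary. The result covers the whole range $p>\frac{2d}{d+2}$ of the deterministic compactness theory, and every geometric rough path whose H\"older exponent exceeds an explicit number $\alpha_*<\frac12$. In particular, it gives martingale solutions for Stratonovich transport noise in this range.

We also show that the admissible roughness depends on the rheology. If $d=2$ and $p\ge\frac{1+\sqrt5}{2}$, or $d=3$ and $p\ge\frac{3+\sqrt{39}}5$, then stability with respect to $\alpha$-H\"older drivers holds if and only if $\alpha>\frac{p-1}{3p-2}$. The results apply to power-law, Herschel--Bulkley and Smagorinsky fluids.
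\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An incompressible fluid that is stirred by a random or rough velocity field is described by the system
\begin{equation}\label{eq}
\left\{\begin{aligned}
&du+\Div(u\otimes u-S)\,dt+\sum_{k=1}^N(\xi_k\cdot\nabla)u\,dZ^k+\nabla d\pi=0,\\
&\Div u=0,\qquad S\in\cA(Du),\qquad u|_{\partial\cO}=0,\qquad u(0)=u_0.
\end{aligned}\right.
\end{equation}
Here $Du$ is the symmetric gradient and $\cA$ is a maximal-monotone graph with growth of order $p-1$. The graph accounts for shear-thinning, shear-thickening and yield stresses. The transport noise accounts for unresolved scales of the motion (cf.~\cite{MR04,HLN19}).

For $Z=0$, weak solutions go back to Ladyzhenskaya and Lions, who treated $p\ge\frac{3d+2}{d+2}$ (see \cite{L69}). Wolf \cite{W07} lowered the bound to $p>\frac{2d+2}{d+2}$. Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW10} used Lipschitz truncation to reach
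\begin{equation}\label{range}
p>\frac{2d}{d+2},
\end{equation}
which is the range where $W^{1,p}$ embeds compactly into $L^2$. Multi-valued laws were included by Bul\'i\v{c}ek et al.~\cite{BGMS12}, and a solenoidal truncation was built in \cite{BDS13}. For Wiener noise whose coefficient contains no derivative of $u$, martingale solutions were obtained by Terasawa and Yoshida \cite{TY11} and, for $p>\frac{2d+2}{d+2}$, by Breit \cite{B15}. Breit points out that the Lipschitz truncation is nonlocal in time, which obstructs its use in It\^o's formula. We also refer to \cite{LZ22} for non-uniqueness under additive noise and to \cite{BW24} for shear-thickening fluids in a Young regime.

Transport noise has been studied mainly for the Newtonian law. Goodair and Crisan \cite{GC23} constructed weak solutions for Brownian drivers under the no-slip condition. Debussche, Hug and M\'emin \cite{DHM26} recently obtained martingale solutions as limits of fast random advection, using correctors that satisfy the boundary condition. Analytically strong solutions can fail to exist in this setting \cite{NE26}. On the torus, Hofmanov\'a, Leahy and Nilssen \cite{HLN19} allowed $Z$ to be a rough path; see also \cite{LS26}. For nonlinear laws, Droniou, Le and Wichmann \cite{DLW24} analysed a numerical scheme for the Stokes approximation of \eqref{eq}. We know of no existence theorem for \eqref{eq} in the range \eqref{range}, even for Brownian drivers, and of no rough path theory for \eqref{eq} with a nonlinear law. This paper provides both.

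\subsection{Weak solutions}
Let $d\in\{2,3\}$, let $\cO\subset\R^d$ be a bounded connected open set with smooth boundary, and assume \eqref{range}. Set
\begin{equation}\label{astar}
\kappa:=\frac{p(d+2)}{2d}-1>0,\qquad \rho:=\min\Big\{\frac1p,\kappa\Big\},\qquad
\alpha_*:=\frac{1-\rho}{3-\rho-1/p}<\frac12 .
\end{equation}
We show that \eqref{eq} has a weak solution for every initial value of finite energy and every geometric $\alpha$-H\"older rough path with $\alpha>\alpha_*$. Moreover, solutions driven by convergent rough paths accumulate only at solutions driven by the limit.

Our starting point is to remove the noise with the propagator $U_t$ of the linear equation that contains only the noise and the pressure. Two difficulties remain.

First, the pressure is nonlocal, so $U_t$ does not preserve the no-slip condition. The new unknown $U_t^{-1}u$ lies in a subspace that is only H\"older continuous in time (for evolution equations on variable subspaces, see e.g.~\cite{GS96}). Even the existence of enough test functions is then unclear. We construct them by alternating time mollifications with boundary layer corrections on all dyadic scales (Lemma \ref{lift}).

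Second, for $p<\frac{3d+2}{d+2}$ the solution is not an admissible test function, so Minty's argument does not apply directly. In the moving frame the wall also produces an interior force that is only a distribution in time, and such a force is not covered by the truncation results of \cite{DRW10,BDS13}. We use instead a parabolic div-curl lemma (Lemma \ref{divcurl}). It tolerates this force, and its conclusion is preserved by the nonlocal operators $U_t$.

\subsection{Critical roughness}
Put
\[
p_2:=\tfrac{1+\sqrt5}{2}\approx1.62,\qquad p_3:=\tfrac{3+\sqrt{39}}{5}\approx1.85 .
\]
The condition $p\ge p_d$ is equivalent to $\kappa p\ge1$, and under it
\begin{equation}\label{sharp}
\alpha_*=\frac{p-1}{3p-2}.
\end{equation}
The following heuristic explains this number. During a time $h$, the noise creates a slip velocity of size $h^\alpha$ at the wall. Viscosity removes it in a layer whose width $\varepsilon$ satisfies $h^{\alpha-1}\varepsilon=(h^\alpha/\varepsilon)^{p-1}$. The layer dissipates energy at the rate
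\[
h^{\alpha p}\varepsilon^{1-p}=h^{(\alpha(3p-2)-(p-1))/p},
\]
which is small exactly when $\alpha>\frac{p-1}{3p-2}$. We prove that stability does fail for all $\alpha\le\alpha_*$ when $p\ge p_d$. It fails for every nonzero compactly supported noise field and for an open dense set of initial values. For instance, the three-dimensional Smagorinsky model depends continuously on its driver precisely above the exponent $\frac27$. For $p<p_d$ we do not know whether $\alpha_*$ is optimal.

Section \ref{sec2} introduces the propagator and constructs the test functions. Section \ref{sec3} treats existence, stability and uniqueness. Section \ref{sec4} proves the optimality of \eqref{sharp}, and Section \ref{sec5} contains examples. The construction of the propagator and the div-curl lemma are given in the Appendix.

\section{Preliminaries}\label{sec2}

Fix $T>0$ and write $\cO_T:=(0,T)\times\cO$. The outer normal is $\nu$, the conjugate of an exponent $m$ is $m'$, and repeated indices are summed. We use the conventions $(\nabla v)_{ij}=\partial_jv_i$, $(\Div F)_i=\partial_jF_{ij}$ and $(a\otimes b)_{ij}=a_ib_j$. The integral over $\cO$ of a scalar product of vectors or matrices is written $(\cdot,\cdot)$.

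Let $\Cs$ be the space of smooth solenoidal fields with compact support in $\cO$, and let $H$ be its closure in $L^2$. The Leray projection $P$ is bounded on $W^{j,m}(\cO)$ for $j\ge0$ and $1<m<\infty$. We put $P^\perp:=I-P$ and
\begin{gather*}
X_m:=\{v\in W^{1,m}(\cO;\R^d):\Div v=0,\ v\cdot\nu=0\text{ on }\partial\cO\},\\
V_m:=X_m\cap W_0^{1,m},\qquad Y_m:=W^{1-1/m,m}(\partial\cO;\R^d).
\end{gather*}
By \eqref{range}, the embeddings $X_p\subset H\subset X_p^*$ are compact and dense. The duality between $X_p^*$ and $X_p$ is written $\langle\cdot,\cdot\rangle$. We recall the continuous embedding
\begin{equation}\label{LM}
\{\phi\in L^p(0,T;X_p):\phi'\in L^{p'}(0,T;X_p^*)\}\subset C([0,T];H).
\end{equation}

Let $r\ge p$ satisfy $\kappa r\ge1$, and put $\theta:=p/(2\kappa r)$. Then $\theta<1$, because $\theta\le p/2$ always and $\theta\le d/4$ if $p\ge2$. The Gagliardo--Nirenberg inequality $\|v\|_{L^{2r'}}\le C\|v\|_H^{1-\theta}\|\nabla v\|_{L^p}^\theta$ shows that
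\begin{equation}\label{GN}
u\in L^\infty(0,T;H)\cap L^p(0,T;V_p)\quad\Longrightarrow\quad u\otimes u\in L^{\kappa r}(0,T;L^{r'}),
\end{equation}
with a corresponding bound. Define
\[
\alpha(r):=\frac1{1+r'(1+1/p')},\qquad\text{so that}\qquad \alpha_*=\alpha(1/\rho).
\]
Given $\alpha\in(\alpha_*,1)$, we fix finite exponents $q,r$ and a number $\beta$ with
\begin{equation}\label{exps}
r\ge p,\qquad q\ge\max\{p,p'\},\qquad q'\le\kappa r,\qquad \alpha(r)<\beta<\min\{\alpha,\tfrac12\}.
\end{equation}
If $p\ge\frac{3d+2}{d+2}$, we take $q=r=p$. Otherwise we take $r$ slightly larger than $1/\rho$ and then $q$ large. In both cases
\begin{equation}\label{traceexp}
\frac dr-1\le\frac{d-1}{p'} .
\end{equation}
Indeed, for $p\ge2-\frac1d$ this follows from $r\ge p$. For $p<2-\frac1d$ we have $\frac dr-1<d\kappa-1<\frac12-\frac1d<\frac1{p'}$.

\subsection{Maximal-monotone graphs}
Throughout the paper, $\cA:\R^{d\times d}_{\rm sym}\to2^{\R^{d\times d}_{\rm sym}}$ satisfies the following conditions.
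\begin{enumerate}
\item[$(\mathbf H^1_{\cA})$] (Maximal monotonicity): $\cA$ is maximal-monotone and $0\in\cA(0)$.
\item[$(\mathbf H^2_{\cA})$] (Coercivity and growth): There are $c_1>0$ and $c_2\ge0$ such that
\[
S:E\ge c_1(|E|^p+|S|^{p'})-c_2\quad\text{whenever }S\in\cA(E).
\]
\end{enumerate}

Let $J(E):=|E|^{p-2}E$. We regularize $\cA$ by the generalized Yosida approximation of Fan, Hong and Liu \cite[Section 2.2]{FHL25}. They show that for $\lambda>0$ and every $E$ there is a unique $R_\lambda E$ with
\[
\cA_\lambda(E):=\lambda^{-1}J(E-R_\lambda E)\in\cA(R_\lambda E),
\]
and that $\cA_\lambda$ is monotone and demicontinuous, hence continuous in our setting. We have $\cA_\lambda(E):E=\cA_\lambda(E):R_\lambda E+\lambda^{-1}|E-R_\lambda E|^p$. As in \cite[Lemma 6.1]{FHL25}, this gives for $\lambda\le1$
\begin{equation}\label{yos}
\cA_\lambda(E):E\ge c\big(|E|^p+|\cA_\lambda(E)|^{p'}\big)-c_2,\qquad |E-R_\lambda E|^p=\lambda^{p'}|\cA_\lambda(E)|^{p'},
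\end{equation}
with $c>0$ independent of $\lambda$. We also need Minty's lemma.

\begin{lemma}\label{minty}
Let $S_n\in\cA(E_n)$ a.e., $E_n\wto E$ in $L^p(\cO_T)$ and $S_n\wto S$ in $L^{p'}(\cO_T)$. If $\int_{\cO_T}S_n:E_n\to\int_{\cO_T}S:E$, then $S\in\cA(E)$ a.e.
\end{lemma}
\begin{proof}
The map $(\cA+J)^{-1}$ is everywhere defined, single-valued and continuous. Hence there are $\hat E\in L^p$ and $\hat S\in L^{p'}$ with $\hat S\in\cA(\hat E)$ and $\hat S+J\hat E=S+JE$. Passing to the limit in $\int(S_n-\hat S):(E_n-\hat E)\ge0$ gives $\int(J\hat E-JE):(E-\hat E)\ge0$. Thus $\hat E=E$ and $\hat S=S$.
\end{proof}

\subsection{The propagator of the noise}
The noise fields satisfy the following standing condition.
\begin{enumerate}
\item[$(\mathbf H_\xi)$] For $k=1,\dots,N$, we have $\xi_k\in C^\infty(\overline\cO;\R^d)$, $\Div\xi_k=0$ and $\xi_k\cdot\nu=0$ on $\partial\cO$.
\end{enumerate}
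The operators $L_kv:=-P(\xi_k\cdot\nabla)v$ are skew-symmetric in $H$ on the domain $X_2$, and they preserve $C^\infty(\overline\cO)\cap H$.

A Lipschitz path $Z:[0,T]\to\R^N$ is identified with the family $\bZ=(Z^{(j)}_{s,t})_{1\le j\le\lfloor1/\alpha\rfloor}$ of its iterated integrals. The Polish space $\Cg$ of geometric rough paths is the closure of these families for the distance induced by
\[
\|\bZ\|_\alpha:=\max_j\sup_{s<t}|t-s|^{-j\alpha}|Z^{(j)}_{s,t}|
\]
(cf.~\cite{FV10}). We say that $\bZ^n\to\bZ$ \emph{boundedly} in $\Cg$ if $\sup_n\|\bZ^n\|_\alpha<\infty$ and every level converges uniformly.

\begin{proposition}\label{prop}
To each $\bZ\in\Cg$ one can associate volume-preserving diffeomorphisms $\Phi_t$ of $\overline\cO$ and orthogonal operators $U_t$ on $H$, with $\Phi_0={\rm id}$ and $U_0=I$, such that the following holds for every $m\in(1,\infty)$. All bounds are uniform on bounded subsets of $\Cg$.
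\begin{enumerate}[(i)]
\item The maps $\Phi_t^{\pm1}$ are bounded in $C^2$ and depend continuously on $t$ in $C^1$. The operators $U_t^{\pm1}$ are bounded and strongly continuous in $t$ on $X_m$.
\item The operators $\Gamma_tv:=((U_tv)\circ\Phi_t)|_{\partial\cO}$ satisfy
\begin{equation}\label{G1}
\|(\Gamma_t-\Gamma_s)v\|_{Y_m}\le C|t-s|^\beta\|v\|_{X_m}.
\end{equation}
If $v\in X_m$ is supported in $\cO'\Subset\cO$, then
\begin{equation}\label{G2}
\|(\Gamma_t-\Gamma_s)v\|_{Y_m}\le C_{\cO'}|t-s|^\beta\|v\|_{L^m}.
\end{equation}
\item If $\bZ^n\to\bZ$ boundedly and $v\in X_m$, then $(U^n_t)^{\pm1}v\to U_t^{\pm1}v$ in $X_m$, uniformly in $t$.
\item If $Z$ is Lipschitz and $v\in X_2$, then $U_t^{\pm1}v$ are Lipschitz in $H$, and
\[
\tfrac d{dt}U_tv=\dot Z^kL_kU_tv,\qquad \tfrac d{dt}U_t^{-1}v=-\dot Z^kU_t^{-1}L_kv.
\]
\end{enumerate}
\end{proposition}

The proof is given in Subsection \ref{appprop}. Note that $\Gamma_tv=0$ means exactly that $U_tv$ satisfies the no-slip condition. We extend $\Phi_t$, $U_t$ and $\Gamma_t$ to be constant for $t\ge T$ and even in $t$.

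\subsection{Regularization under the no-slip constraint}
The next lemma uses the boundary corrector of Hopf and Kato (cf.~\cite{K84}).

\begin{lemma}\label{layer}
For $\varepsilon\in(0,1]$ there are linear operators $\cE_{t,\varepsilon}:Y_r\to X_r$, strongly continuous in $t$, such that $\Gamma_t\cE_{t,\varepsilon}g=g$ for $g\in\Gamma_tX_r$, and
\[
\|\cE_{t,\varepsilon}g\|_{X_r}\le C\varepsilon^{-1/r'}\|g\|_{Y_r},\qquad
\|\cE_{t,\varepsilon}g\|_{X_p^*}\le C\varepsilon^{1+1/p'}\|g\|_{Y_r}.
\]
\end{lemma}
\begin{proof}
Let $\|g\|_{Y_r}\le1$. A bounded right inverse of the trace map gives a skew-symmetric matrix field $\Sigma$, linear in $g$, with $\|\Sigma\|_{W^{2,r}}\le C$ and
\[
\Sigma=0,\qquad\partial_\nu\Sigma=g\otimes\nu-\nu\otimes g\quad\text{on }\partial\cO.
\]
Fix $\delta_0>0$ below the width of a tubular neighbourhood of $\partial\cO$, and put $\cO^\varepsilon:=\{x\in\cO:\dist(x,\partial\cO)<\delta_0\varepsilon\}$. Let $\chi_\varepsilon$ be smooth, equal to $1$ near $\partial\cO$ and to $0$ outside $\cO^\varepsilon$, with $|\nabla^j\chi_\varepsilon|\le C_j\varepsilon^{-j}$. The field $B_\varepsilon g:=\Div(\chi_\varepsilon\Sigma)$ is solenoidal and has trace $g-(g\cdot\nu)\nu$.

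Let $m\in\{r,p'\}$. By \eqref{traceexp} and the trace theorem, $\nabla\Sigma$ is bounded in $L^m$ on every surface parallel to $\partial\cO$ at distance at most $\delta_0$. Integrating along normals, we get
\[
\|\nabla\Sigma\|_{L^m(\cO^\varepsilon)}\le C\varepsilon^{1/m},\qquad \|\Sigma\|_{L^m(\cO^\varepsilon)}\le C\varepsilon^{1+1/m}.
\]
The case $m=r$ gives $\|B_\varepsilon g\|_{X_r}\le C\varepsilon^{-1/r'}$. The case $m=p'$ gives, for $v\in X_p$,
\[
|(B_\varepsilon g,v)|=|(\chi_\varepsilon\Sigma,\nabla v)|\le C\varepsilon^{1+1/p'}\|v\|_{X_p}.
\]
Set $\cE_{t,\varepsilon}g:=U_t^{-1}B_\varepsilon(g\circ\Phi_t^{-1})$. The bounds follow from Proposition \ref{prop}(i) and the orthogonality of $U_t$. If $g=\Gamma_tv$, then $g\circ\Phi_t^{-1}$ is the trace of $U_tv$ and is therefore tangent. Hence $\Gamma_t\cE_{t,\varepsilon}g=g$.
\end{proof}

Let $\eta$ be a smooth probability density supported in $[-1,1]$. Let $K$ be the density of $\sum_{j\ge1}2^{-j}\omega_j$, where the $\omega_j$ are independent with density $\eta$. With $K_h:=h^{-1}K(\cdot/h)$ and $\eta_h:=h^{-1}\eta(\cdot/h)$, we have
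\begin{equation}\label{K}
K_h=\eta_{h/2}*K_{h/2}.
\end{equation}
The kernel $K$ is smooth and supported in $[-1,1]$. It is even if $\eta$ is even, and it is supported in $[-1,0]$ if $\eta$ is.

The following lemma restores the boundary values after a mollification in time.

\begin{lemma}\label{lift}
Let $m\in[1,\infty]$, $\psi\in L^m(\R;X_r)$ and $g(t):=\Gamma_t\psi(t)$. Suppose that
\[
M:=\|\psi\|_{L^m(\R;X_r)}+\sup_{s\ne0}|s|^{-\beta}\|g(\cdot+s)-g\|_{L^m(\R;Y_r)}<\infty .
\]
Then for every $h\in(0,1]$ there is a function $c_h$, supported within distance $h$ of the support of $\psi$, such that $\Gamma(K_h*\psi-c_h)=g$ a.e.~and
\[
\|c_h\|_{L^m(\R;X_r)}+\|c_h'\|_{L^m(\R;X_p^*)}\le Ch^\mu M,\qquad\mu:=\beta-\alpha(r)>0 .
\]
The constant is uniform on bounded subsets of $\Cg$.
\end{lemma}
\begin{proof}
Suppose that $\Gamma\tilde\psi=g$, and let $f$ be a probability density supported in $[-\tau,\tau]$. Then
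\[
\Gamma_t(f*\tilde\psi)(t)-g(t)=\int f(t-s)\big[(\Gamma_t-\Gamma_s)\tilde\psi(s)+g(s)-g(t)\big]\,ds,
\]
and \eqref{G1} yields
\begin{equation}\label{comm}
\|\Gamma(f*\tilde\psi)-g\|_{L^mY_r}\le C\tau^\beta\big(\|\tilde\psi\|_{L^mX_r}+M\big).
\end{equation}
Put $h_j:=2^{-j}h$ and $\varepsilon_j:=h_j^{r'\alpha(r)}$, so that $\varepsilon_j^{-1/r'}=h_j^{-\alpha(r)}$ and $\varepsilon_j^{1+1/p'}=h_j^{1-\alpha(r)}$. Starting from $\psi_0:=\psi$, define for $j\ge1$
\[
b_j(t):=\cE_{t,\varepsilon_j}\big[\Gamma_t(\eta_{h_j}*\psi_{j-1})(t)-g(t)\big],\qquad
\psi_j:=\eta_{h_j}*\psi_{j-1}-b_j .
\]
The bracket belongs to $\Gamma_tX_r$, so $\Gamma\psi_j=g$ for all $j$. Let $M_j:=\|\psi_j\|_{L^mX_r}+M$. Lemma \ref{layer} and \eqref{comm} give
\[
\|b_j\|_{L^mX_r}+h_j^{-1}\|b_j\|_{L^mX_p^*}\le Ch_j^\mu M_{j-1}.
\]
In particular $M_j\le(1+Ch_j^\mu)M_{j-1}$, whence $\sup_jM_j\le CM$. Since $\|K_{h_j}'\|_{L^1}\le C/h_j$, the series
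\[
c_h:=\sum_{j\ge1}K_{h_j}*b_j
\]
satisfies the asserted bound. It has the asserted support because $h_1+\dots+h_j+h_j=h$. Finally, \eqref{K} gives by induction
\[
K_{h_n}*\psi_n=K_h*\psi-\sum_{j=1}^nK_{h_j}*b_j .
\]
By \eqref{comm}, $\Gamma(K_{h_n}*\psi_n)\to g$ as $n\to\infty$. This proves $\Gamma(K_h*\psi-c_h)=g$.
\end{proof}

\section{Existence, stability and uniqueness}\label{sec3}

\subsection{Main results}
For $\bZ\in\Cg$, let $\cW(\bZ)$ be the space of all $\phi\in L^q(0,T;X_r)$ that vanish near $T$ and satisfy
\[
\phi'\in L^{p'}(0,T;X_p^*),\qquad \Gamma_t\phi(t)=0\ \text{ for a.e. }t .
\]
Let $u_0\in H$ and $F\in L^{q'}(0,T;L^{r'})$. We say that $u\in L^\infty(0,T;H)\cap L^p(0,T;V_p)$ \emph{solves the linear problem with data $(u_0,F,\bZ)$} if
\begin{equation}\label{lin}
(u_0,\phi(0))+\int_0^T\langle\phi',U_t^{-1}u\rangle\,dt=\int_0^T(F,\nabla U_t\phi)\,dt\qquad\text{for all }\phi\in\cW(\bZ).
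\end{equation}
This is the equation $du=P\Div F\,dt+L_ku\,dZ^k$ written in the moving frame.

\begin{definition}\label{def}
A pair $(u,S)$ with $S\in L^{p'}(\cO_T;\R^{d\times d}_{\rm sym})$ is a weak solution to \eqref{eq} with data $(u_0,\bZ)$ if
\begin{enumerate}[(i)]
\item $u\in C_w([0,T];H)\cap L^p(0,T;V_p)$;
\item $u$ solves the linear problem with data $(u_0,S-u\otimes u,\bZ)$;
\item $S\in\cA(Du)$ a.e.~in $\cO_T$;
\item for all $t\in[0,T]$,
\begin{equation}\label{EI}
\frac12\|u(t)\|_H^2+\int_0^t(S,Du)\,ds\le\frac12\|u_0\|_H^2 .
\end{equation}
\end{enumerate}
\end{definition}

Condition (ii) makes sense by \eqref{GN} and \eqref{exps}. For Lipschitz drivers it is the usual weak formulation, whatever the choice of $q$ and $r$ (Lemma \ref{classical}).

\begin{theorem}\label{thm1}
Assume $(\mathbf H^1_\cA)$, $(\mathbf H^2_\cA)$ and $(\mathbf H_\xi)$. Let $p>\frac{2d}{d+2}$ and $\alpha\in(\alpha_*,1)$.
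\begin{enumerate}[(i)]
\item For every $u_0\in H$ and $\bZ\in\Cg$, there is a weak solution to \eqref{eq}.
\item Let $u_0^n\to u_0$ in $H$ and $\bZ^n\to\bZ$ boundedly in $\Cg$. Let $(u_n,S_n)$ be weak solutions with data $(u_0^n,\bZ^n)$. Then there is a weak solution $(u,S)$ with data $(u_0,\bZ)$ such that, along a subsequence,
\[
u_n\to u\ \text{ in }C_w([0,T];H)\cap L^2(\cO_T),\qquad S_n\wto S\ \text{ in }L^{p'}(\cO_T).
\]
\end{enumerate}
\end{theorem}

\begin{rem}
The range of $p$ is the one obtained in \cite{DRW10,BGMS12} without noise. The fields $\xi_k$ need not be small, need not commute and need not vanish on the boundary.
\end{rem}

For uniqueness we add the following condition.
\begin{enumerate}
\item[$(\mathbf H^3_{\cA})$] (Strong monotonicity): There is $c_3>0$ such that $(S_1-S_2):(E_1-E_2)\ge c_3|E_1-E_2|^2$ whenever $S_i\in\cA(E_i)$.
\end{enumerate}

\begin{theorem}\label{thm2}
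In the setting of Theorem \ref{thm1}, let $p\ge\frac{3d+2}{d+2}$. Then every weak solution satisfies $u\in C([0,T];H)$, and equality holds in \eqref{EI}. If moreover $p\ge\frac{d+2}2$ and $(\mathbf H^3_\cA)$ holds, then $u$ is unique. In that case the whole sequence $u_n$ in Theorem \ref{thm1}(ii) converges in $C([0,T];H)$.
\end{theorem}

Since $\alpha_*<\frac12$, these results apply to the Stratonovich lift $\bW$ of an $N$-dimensional Brownian motion $W$.

\begin{theorem}\label{thm3}
Assume $(\mathbf H^1_\cA)$, $(\mathbf H^2_\cA)$ and $(\mathbf H_\xi)$. Let $p>\frac{2d}{d+2}$, $\max\{\alpha_*,\frac13\}<\alpha<\frac12$ and $u_0\in H$. There is a filtered probability space carrying a Brownian motion $W$ and a progressively measurable pair $(u,S)$ with the following properties. Almost surely, $(u,S)$ is a weak solution with data $(u_0,\bW)$. Moreover, for all $v\in\Cs$ and $t\in[0,T]$,
\begin{equation}\label{ito}
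\begin{aligned}
(u(t),v)={}&(u_0,v)-\int_0^t(S-u\otimes u,\nabla v)\,ds\\
&-\int_0^t(u,L_kv)\,dW^k+\frac12\int_0^t(u,L_kL_kv)\,ds\qquad\text{a.s.}
\end{aligned}
\end{equation}
\end{theorem}

\begin{rem}
Equation \eqref{ito} is the It\^o form of \eqref{eq} with Stratonovich noise, as in \cite{GC23} for the Newtonian law. The solution is obtained as a limit in law of Wong--Zakai approximations. Under the uniqueness assumptions of Theorem \ref{thm2}, these approximations converge almost surely in $C([0,T];H)$.
\end{rem}

\subsection{Approximating sequences}
We first compare \eqref{lin} with the usual formulation.

\begin{lemma}\label{classical}
Let $Z$ be Lipschitz, $u\in L^\infty(0,T;H)\cap L^p(0,T;V_p)$ and $F\in L^{q'}(0,T;L^{r'})$. Then \eqref{lin} holds if and only if
\begin{equation}\label{cl}
(u(t),v)=(u_0,v)-\int_0^t(F-\dot Z^ku\otimes\xi_k,\nabla v)\,ds\qquad\text{for all }v\in\Cs\text{ and a.e. }t .
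\end{equation}
\end{lemma}
\begin{proof}
To obtain \eqref{cl}, take $\phi=\zeta(t)U_t^{-1}v$ with $\zeta\in C^1_c([0,T))$ and use Proposition \ref{prop}(iv).

Conversely, let $\phi\in\cW(\bZ)$ and $\psi:=U\phi\in L^q(0,T;V_r)\cap C([0,T];H)$. For $v\in C^\infty(\overline\cO)\cap H$, the product rule and Proposition \ref{prop}(iv) give
\[
\tfrac d{dt}(\psi,v)=\tfrac d{dt}(\phi,U_t^{-1}v)=\langle\phi',U_t^{-1}v\rangle-\dot Z^k(v\otimes\xi_k,\nabla\psi).
\]
By density this holds for $v\in X_p\cap L^{r'}$. Thus $\psi'$ is the sum of an element of $L^{p'}X_p^*$ and an element of $L^qL^r$. On the other hand, $u\in L^pX_p\cap L^{q'}L^{r'}$ by \eqref{GN}. We may therefore test \eqref{cl} with time mollifications of the even extension of $\psi$ and pass to the limit. The terms containing $\dot Z^k$ cancel, and \eqref{lin} remains.
\end{proof}

Fix a Lipschitz path $Z$ and a function $\vartheta\in C_c^\infty(\R;[0,1])$ with $\vartheta(0)=1$. For $\lambda\in(0,1]$ put
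\[
G_\lambda(v):=\vartheta(\lambda|v|^2)\,v\otimes(v+\dot Z^k\xi_k),
\]
and consider in $V_p^*$ the equation
\begin{equation}\label{approx}
u_\lambda'=\Div\big(\cA_\lambda(Du_\lambda)-G_\lambda(u_\lambda)\big),\qquad u_\lambda(0)=u_0 .
\end{equation}

\begin{lemma}\label{approxlem}
Equation \eqref{approx} has a solution $u_\lambda\in L^p(0,T;V_p)\cap C([0,T];H)$. It satisfies \eqref{EI} with $S_\lambda:=\cA_\lambda(Du_\lambda)$.
\end{lemma}
\begin{proof}
For fixed $\lambda$, the fields $G_\lambda(\bar u)$ are bounded in $L^\infty(\cO_T)$, uniformly in $\bar u\in L^2(\cO_T)$. They depend continuously on $\bar u$ in $L^{p'}(\cO_T)$. By \eqref{yos}, Korn's inequality and \cite[Chapter 2, Theorem 1.2]{L69}, the monotone equation with $G_\lambda(\bar u)$ in place of $G_\lambda(u_\lambda)$ has a unique solution. This solution is bounded in $L^pV_p\cap W^{1,p'}V_p^*$ and depends continuously on $\bar u$ in $C([0,T];H)$. The Aubin--Lions lemma and Schauder's theorem give a fixed point.

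Next, $G_\lambda(v):\nabla v$ is the derivative of a function of $|v|^2$ along the solenoidal tangent field $v+\dot Z^k\xi_k$. Hence $(G_\lambda(v),\nabla v)=0$ for $v\in\Cs$, and by continuity for $v\in V_p$. Testing \eqref{approx} with $u_\lambda$ gives \eqref{EI} with equality.
\end{proof}

\subsection{Pre-compactness}
\begin{lemma}\label{compact}
Let $u_0^n\to u_0$ in $H$ and $\bZ^n\to\bZ$ boundedly. Let $u_n$ solve the linear problem with data $(u_0^n,F_n,\bZ^n)$. Suppose that $u_n$ is bounded in $L^\infty(0,T;H)\cap L^p(0,T;V_p)$ and that $F_n$ is bounded in $L^{q'}(0,T;L^{r'})$. Then each $u_n$ has a weakly continuous version with $u_n(0)=u^n_0$. Along a subsequence,
\[
u_n\to u\ \text{ in }C_w([0,T];H)\cap L^2(\cO_T),\qquad u_n\wto u\ \text{ in }L^pV_p,\qquad F_n\wto F\ \text{ in }L^{q'}L^{r'},
\]
and $u$ solves the linear problem with data $(u_0,F,\bZ)$.
\end{lemma}
\begin{proof}
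\textbf{Step 1 (Compactness).} Write $w_n:=(U^n)^{-1}u_n$. Let $\phi$ have all properties of an element of $\cW(\bZ^n)$, except that it need not vanish near $T$. Testing with $\zeta\phi$, where $\zeta\in C_c^1([0,T))$, we find for a.e.~$t$
\begin{equation}\label{upto}
(w_n(t),\phi(t))=(u_0^n,\phi(0))+\int_0^t\big[\langle\phi',w_n\rangle-(F_n,\nabla U_s^n\phi)\big]\,ds .
\end{equation}
Fix $v\in\Cs$. Apply Lemma \ref{lift} with $m=\infty$ to $\psi^n(t):=(U^n_t)^{-1}v$, for which $g=0$, and put $\phi^n_h:=K_h*\psi^n-c_h^n$. By Proposition \ref{prop}(i) and (iii), the $\psi^n$ are equicontinuous in $H$. Hence
\[
\lim_{h\to0}\ \sup_{n,t}\|\phi^n_h(t)-\psi^n(t)\|_H=0.
\]
For fixed $h$, the right side of \eqref{upto} with $\phi=\phi_h^n$ is bounded in $W^{1,q'}(0,T)$, uniformly in $n$. Since $(w_n,\psi^n)=(u_n,v)$, the functions $(u_n,v)$ have equicontinuous versions with initial values $(u_0^n,v)$. This gives weak continuity, and \eqref{upto} then holds for every $t$.

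By the Arzel\`a--Ascoli theorem, a subsequence converges in $C_w([0,T];H)$, and hence in $C([0,T];X_p^*)$. Ehrling's inequality gives convergence in $L^p(0,T;H)$, and hence in $L^2(0,T;H)$. The weak convergences follow from reflexivity.

\textbf{Step 2 (The limit equation).} Let $\phi\in\cW(\bZ)$, extended by zero for $t>T$ and evenly for $t<0$. The functions $\psi^n:=(U^n)^{-1}U\phi$ satisfy $\Gamma^n\psi^n=0$ and converge to $\phi$ in $L^q(\R;X_r)$. For small $h$, Lemma \ref{lift} with $m=q$ gives test functions
\[
K_h*\psi^n-c_h^n\in\cW(\bZ^n).
\]
By $q\ge p'$ and \eqref{LM}, the contribution of $c^n_h$ to \eqref{lin} is $O(h^\mu)$, uniformly in $n$. For fixed $h$ we have $K_h*\psi^n\to K_h*\phi$ in $C^1([0,T];X_r)$. Also $w_n\to U^{-1}u$ in $L^2(0,T;H)$. Letting $n\to\infty$, we obtain the identity \eqref{lin} for $u$, $F$ and $K_h*\phi$, up to an error $O(h^\mu)$. Finally, $K_h*\phi\to\phi$ in $L^qX_r$ and $(K_h*\phi)'\to\phi'$ in $L^{p'}X_p^*$ as $h\to0$. This proves \eqref{lin}.
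\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
The main point is to identify the limit of the stresses. We use the equi-integrable parts $f_n^\flat$ and the relation $\perp$ from Subsection \ref{appdc}.

\begin{lemma}\label{ident}
Consider the convergent subsequence in Lemma \ref{compact}. Suppose that $F_n=S_n-G_n$, where $S_n\wto S$ in $L^{p'}(\cO_T)$ and $G_n\to G$ in $L^1(\cO_T)$. Suppose also that $S_n\in\cA(E_n)$ a.e., where $E_n-Du_n\to0$ in $L^p(\cO_T)$. Then $S\in\cA(Du)$ a.e., and for every $t$,
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\int_0^t(S_n,Du_n)\,ds\ge\int_0^t(S,Du)\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Fix $m>\max\{q,r\}$ with $\beta<\frac12-\frac1m$. Since $G_n$ is bounded in $L^{q'}L^{r'}$, it converges to $G$ in $L^{m'}(\cO_T)$. Put
\[
w_n:=(U^n)^{-1}u_n,\qquad w:=U^{-1}u,\qquad z_n:=w_n-w .
\]
Then $z_n$ is bounded in $L^p(0,T;X_p)$ and tends to zero in $L^2(\cO_T)$.

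For a matrix field $B$, let $\mathcal IB$ be the vector field of mean zero whose gradient is obtained by applying $P^\perp$ to the rows of $B$. Define
\[
\mathcal U_nB:=\nabla U^n_tP\mathcal IB,\qquad \tilde S_n:=\mathcal U_n^*(S_n-S).
\]
By Proposition \ref{prop}, the operators $\mathcal U_n$ are uniformly bounded and converge strongly on each $L^a(\cO_T)$, $1<a<\infty$. Hence $\tilde S_n\wto0$ in $L^{p'}(\cO_T)$. Since $P$ annihilates constants, we have $\mathcal U_n\nabla v=\nabla U^n_tv$ for $v\in X_a$.

\textbf{Step 1 (The interior equation).} Fix $I\Subset(0,T)$ and $\cO'\Subset\cO$. Let $\phi_n$ be smooth solenoidal fields supported in $I\times\cO'$, bounded in $L^mW^{1,m}$ and tending to zero in $C^\beta L^m$. We claim that
\begin{equation}\label{interior}
\int_0^T\big[(\phi_n',z_n)-(\tilde S_n,\nabla\phi_n)\big]\,dt\to0 .
\end{equation}
The operator $\Gamma^n_0$ vanishes on fields supported in $\cO'$. So \eqref{G2} shows that $g_n:=\Gamma^n\phi_n$ tends to zero in $C^\beta(\R;Y_r)$. Apply Lemma \ref{lift}, with time exponent $\infty$ and a fixed small $h$, to $\psi_n(t):=\cE^n_{t,1}g_n(t)$. We obtain functions $\ell_n:=K_h*\psi_n-c^n_h$, compactly supported in $(0,T)$, such that
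\[
\Gamma^n\ell_n=g_n,\qquad \|\ell_n\|_{L^\infty X_r}+\|\ell_n'\|_{L^\infty X_p^*}\to0 .
\]
Thus $\phi_n-\ell_n\in\cW(\bZ^n)$, and \eqref{lin} gives
\[
\int_0^T(\phi_n',w_n)\,dt=\int_0^T(F_n,\nabla U^n\phi_n)\,dt+o(1).
\]
The same argument for $\bZ$ gives this relation with $w,F,U$ in place of $w_n,F_n,U^n$. The fields $U^n\phi_n$ and $U\phi_n$ are bounded in $L^mX_m$ and tend to zero in $L^2(\cO_T)$. Their gradients therefore tend weakly to zero in $L^m(\cO_T)$. Now subtract the two relations and write $F_n=(S_n-S)+F-(G_n-G)$. This proves \eqref{interior}.

\textbf{Step 2 (Localization).} Regard $\overline\cO$ as a subset of a large torus $\T^d$, and regard time as periodic with period $T$. Let $\Pi$ be the orthogonal projection onto solenoidal fields of mean zero on $\T^d$. On matrices it acts column by column, so that $\nabla\Pi=\Pi\nabla$. As in \cite{BDS13}, we localize through a vector potential. For $\zeta\in C_c^\infty(\cO_T)$ put
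\[
\mathcal N\varphi:=\Delta^{-1}(\nabla\varphi-\nabla\varphi^{\mathsf T}),\qquad
\mathcal M_\zeta\varphi:=\Div(\zeta\mathcal N\varphi)=\zeta\Pi\varphi+(\mathcal N\varphi)\nabla\zeta .
\]
The operator $\mathcal N$ has order $-1$. The field $\mathcal M_\zeta\varphi$ is solenoidal and supported in the support of $\zeta$, and $\mathcal M_\zeta=\mathcal M_\zeta\Pi$. Let
\[
y_n:=\mathcal M_\zeta^*z_n=\Pi(\zeta z_n)+\mathcal N^*(z_n\otimes\nabla\zeta).
\]
Then $\Pi y_n=y_n$, and $y_n$ is bounded in $L^pW^{1,p}$. Since $\Div(\zeta z_n)=z_n\cdot\nabla\zeta$ and $z_n\to0$ in $L^2$, we also have
\begin{equation}\label{yn}
y_n\to0\quad\text{and}\quad\nabla y_n-\zeta\nabla z_n\to0\qquad\text{in }L^2(\T^{1+d}).
\end{equation}
For smooth $\varphi$ on $\T^{1+d}$, define
\[
R_n(\varphi):=\int_{\T^{1+d}}\big[y_n\cdot\partial_t\varphi-\Pi(\zeta\tilde S_n):\nabla\varphi\big].
\]
We claim that $R_n(\varphi_n)\to0$ for every sequence of smooth fields that is bounded in the norm $\|\cdot\|_{\mathbb W}$ defined in \eqref{Wnorm}.

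Suppose first that $\varphi_n\to0$ in $C^\beta L^m$. Then $\phi_n:=\mathcal M_\zeta\varphi_n$ is admissible in Step 1. Both
\[
\phi_n'-\mathcal M_\zeta\partial_t\varphi_n=\mathcal M_{\partial_t\zeta}\varphi_n\qquad\text{and}\qquad\nabla\phi_n-\zeta\nabla\Pi\varphi_n
\]
tend to zero in $L^m$, so \eqref{interior} gives $R_n(\varphi_n)\to0$.

In general, by Lemma \ref{embed} it suffices to treat sequences that are Cauchy in $C^\beta L^m$. For fixed $\varphi$ we have $R_n(\varphi)\to0$. Hence we can choose $j(n)\to\infty$ so slowly that $R_n(\varphi_{j(n)})\to0$. The first case applies to $\varphi_n-\varphi_{j(n)}$, and the claim follows.

\textbf{Step 3 (Return to the fixed frame).} Pass to a subsequence and choose sets $A_n\subset\cO_T$ with $|\cO_T\setminus A_n|\to0$ such that
\[
\big(|S_n|^{p'}+|\nabla u_n|^p+|\nabla z_n|^p\big)\mathbf 1_{A_n}
\]
is equi-integrable. By \eqref{yn}, $\zeta(\nabla z_n)^\flat$ is an equi-integrable part of $\nabla y_n$. Step 2 and Lemma \ref{divcurl} give $\Pi(\zeta\tilde S_n)\perp\nabla y_n$. Using Lemma \ref{flat}(iii) and $\Pi\nabla y_n=\nabla y_n$, we get
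\[
\int_{\cO_T}\zeta^2\,\tilde S_n^\flat:(\nabla z_n)^\flat\to0\qquad\text{for every }\zeta\in C_c^\infty(\cO_T).
\]
The products $\tilde S_n^\flat:(\nabla z_n)^\flat$ are equi-integrable, so we may let $\zeta\uparrow1$. Thus $\tilde S_n\perp\nabla z_n$. Lemma \ref{flat}(iii) turns this into
\[
(S_n-S)\perp\mathcal U_n\nabla z_n=\nabla u_n-\nabla U^nw .
\]
Since $U^nw\to u$ strongly in $L^pX_p$, this means that
\[
\int_{\cO_T}(S_n\mathbf 1_{A_n}-S):(\nabla u_n\mathbf 1_{A_n}-\nabla u)\to0 .
\]
The stresses are symmetric and $E_n-Du_n\to0$ in $L^p$. It follows that $\int_{A_n}S_n:E_n\to\int_{\cO_T}S:Du$. Because $0\in\cA(0)$, the pairs $(E_n\mathbf 1_{A_n},S_n\mathbf 1_{A_n})$ lie in the graph of $\cA$. They converge weakly to $(Du,S)$, so Lemma \ref{minty} gives $S\in\cA(Du)$.

We now know that $(S_n-S):(E_n-Du)\ge0$ along the original sequence. Integrating over $(0,t)\times\cO$ yields \eqref{lsc}.
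\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We begin with (ii). By \eqref{EI}, $(\mathbf H^2_\cA)$, Korn's inequality and \eqref{GN}, Lemma \ref{compact} applies with $F_n=S_n-u_n\otimes u_n$. Along a subsequence, $S_n\wto S$ in $L^{p'}$ and $u_n\otimes u_n\to u\otimes u$ in $L^1$. Lemma \ref{ident} with $E_n=Du_n$ gives $S\in\cA(Du)$. The energy inequality follows from \eqref{lsc} and the weak lower semicontinuity of the norm.

For (i), suppose first that $Z$ is Lipschitz. By Lemma \ref{classical}, the solution $u_\lambda$ of \eqref{approx} solves the linear problem with the \emph{zero} driver and the flux $S_\lambda-G_\lambda(u_\lambda)$. The bounds required in Lemma \ref{compact} follow from Lemma \ref{approxlem}, \eqref{yos} and \eqref{GN}. Along a sequence $\lambda\to0$, we get $u_\lambda\to u$ in $L^2(\cO_T)$, and so
\[
G_\lambda(u_\lambda)\to u\otimes(u+\dot Z^k\xi_k)\quad\text{in }L^1(\cO_T).
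\]
By \eqref{yos}, Lemma \ref{ident} applies with $E_\lambda=R_\lambda Du_\lambda$. The limit $(u,S)$ therefore satisfies $S\in\cA(Du)$, \eqref{EI}, and \eqref{cl} with $F=S-u\otimes u$. By Lemma \ref{classical}, it is a weak solution driven by $Z$.

A general $\bZ\in\Cg$ is a limit of Lipschitz drivers, so (i) follows from (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Recall that now $q=r=p\ge2$.

\textbf{Step 1 (Energy equality).} Let $u$ solve the linear problem with data $(u_0,F,\bZ)$, and put $w:=U^{-1}u$. We combine Lemma \ref{lift} with the classical mollification argument. Fix $t\in(0,T]$, take $\eta$ even and let $\psi:=w\mathbf 1_{(0,t)}$. Then $\Gamma\psi=0$. Insert $\phi=K_h*\psi-c_h$ into \eqref{upto}. The terms containing $c_h$ are $O(h^\mu)$. Since $K_h'$ is odd,
\[
\int_0^t\big((K_h*\psi)',w\big)\,ds=\int_0^t\!\!\int_0^tK_h'(s-s')\big(w(s'),w(s)\big)\,ds'ds=0 .
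\]
By weak continuity, $(K_h*\psi)(0)\wto\frac12u_0$ and $(K_h*\psi)(t)\wto\frac12w(t)$ in $H$. Letting $h\to0$, we obtain
\begin{equation}\label{EE}
\frac12\|u(t)\|_H^2=\frac12\|u_0\|_H^2-\int_0^t(F,\nabla u)\,ds .
\end{equation}
In particular, the norm of $u$ is continuous, so $u\in C([0,T];H)$. For $F=S-u\otimes u$ we have $(u\otimes u,\nabla u)=0$, and \eqref{EE} is equality in \eqref{EI}.

\textbf{Step 2 (Uniqueness).} Apply \eqref{EE} to the difference $z=u_1-u_2$ of two solutions with the same data. By $(\mathbf H^3_\cA)$ and Korn's inequality,
\[
\frac12\frac d{dt}\|z\|_H^2+c\|\nabla z\|_{L^2}^2\le|(z\otimes z,\nabla u_2)|
\le C\|\nabla u_2\|_{L^p}\|z\|_H^{2-d/p}\|\nabla z\|_{L^2}^{d/p}.
\]
Young's inequality gives $\frac d{dt}\|z\|_H^2\le C\|\nabla u_2\|_{L^p}^{2p/(2p-d)}\|z\|_H^2$. The exponent $2p/(2p-d)$ is at most $p$ when $p\ge\frac{d+2}2$. Gronwall's lemma yields $z=0$.

\textbf{Step 3 (Continuous dependence).} By uniqueness, the whole sequence $u_n$ converges to $u$ in $C_w([0,T];H)$. The energy equalities and \eqref{lsc} give $\limsup_n\|u_n(t)\|_H\le\|u(t)\|_H$, so the norms converge for every $t$. They are nonincreasing in $t$ and their limit is continuous. Hence they converge uniformly. Since $u([0,T])$ is compact in $H$, we conclude that $u_n\to u$ in $C([0,T];H)$. \hfill$\square$

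\subsection{Proof of Theorem \ref{thm3}}
\textbf{Step 1 (A non-anticipating solution).} Let $W^n$ be the piecewise linear interpolation of $W$ at the times $t_i=i2^{-n}T$. Then $\bW^n\to\bW$ in $\Cg$ almost surely \cite[Chapter 13]{FV10}. By \eqref{EI}, all weak solutions starting from $u_0$ lie in a Polish space
\[
\mathcal X:=C([0,T];\mathcal B_1)\times\mathcal B_2,
\]
where $\mathcal B_1\subset H$ and $\mathcal B_2\subset L^{p'}(\cO_T)$ are closed balls with their weak topologies.

On an interval of length $2^{-n}T$, consider the set of weak solutions with initial value $x\in\mathcal B_1$ and linear driver of slope $a\in\R^N$. By Theorem \ref{thm1}, this set is nonempty and compact, and it is upper semicontinuous in $(x,a)\in H\times\R^N$. It therefore has a Borel selection \cite[Section 12.1]{SV79}. We concatenate these selections along $W^n$. By Lemma \ref{classical}, this gives weak solutions $(u_n,S_n)$ with data $(u_0,\bW^n)$. Their restrictions to $[0,t_i]$ depend only on $W|_{[0,t_i]}$.

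Let $\mathcal G\subset\mathcal X\times\Cg$ be the set of triples $(u,S,\bZ)$ such that $(u,S)$ is a weak solution with data $(u_0,\bZ)$. By Theorem \ref{thm1}(ii), $\mathcal G$ is closed, and its part above any compact subset of $\Cg$ is compact. Hence the laws of $(u_n,S_n,\bW^n)$ are tight, and any limit law is carried by $\mathcal G$.

Let $(u,S,\bW)$ have such a law. The independence of $(u_n,S_n,W^n)|_{[0,t_i]}$ from the later increments of $W^n$ passes to the limit, first at dyadic times and then at all times. So $W$ is a Brownian motion for the usual augmentation of the filtration generated by $(u,\int_0^\cdot S\,ds,W)$. We choose a progressively measurable version of $S$.

\textbf{Step 2 (The propagator is a semimartingale).} Let $v\in\Cs$ and $\delta_i:=W(t_{i+1})-W(t_i)$. Proposition \ref{prop}(iv), Taylor's formula and orthogonality give, in $H$,
\[
(U^n_{t_{i+1}})^{-1}v=(U^n_{t_i})^{-1}\big(v-\delta_i^kL_kv+\tfrac12\delta_i^j\delta_i^kL_jL_kv\big)+O(|\delta_i|^3),
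\]
with a deterministic constant. The operator $U^n_{t_i}$ depends only on $W|_{[0,t_i]}$. Sum over $i$ and let $n\to\infty$. By Proposition \ref{prop}(iii) and the It\^o isometry,
\begin{equation}\label{semi}
d(U_t^{-1}v)=-U_t^{-1}L_kv\,dW^k+\tfrac12U_t^{-1}L_kL_kv\,dt .
\end{equation}

\textbf{Step 3 (The It\^o equation).} Let $\zeta\in C_c^\infty((0,T))$, $\psi(t):=\zeta(t)U_t^{-1}v$ and $w:=U^{-1}u$. Take $\eta$ supported in $[-1,0]$. Testing \eqref{lin} with $K_h*\psi-c_h$ shows that, almost surely,
\[
\lim_{h\to0}\int_0^T\big((K_h*\psi)',w\big)\,dt=\int_0^T\zeta\,(S-u\otimes u,\nabla v)\,dt .
\]
We have $(K_h*\psi)'(t)=\int K_h(t-s)\,d\psi(s)$, and $K_h(t-s)=0$ for $t>s$. The stochastic Fubini theorem therefore turns the integral on the left into the It\^o integral
\[
\int_0^T\big(w_h(s),d\psi(s)\big),\qquad w_h(s):=\int_0^sK_h(t-s)w(t)\,dt .
\]
The processes $w_h$ are adapted and uniformly bounded in $H$, and they converge to $w$ in $L^2(\Omega\times(0,T);H)$. So the limit equals $\int_0^T(w,d\psi)$. By \eqref{semi}, this is \eqref{ito} in the sense of distributions in time. Weak continuity and $u(0)=u_0$ give \eqref{ito} for all $t$. \hfill$\square$

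\section{Critical roughness}\label{sec4}

\subsection{Main result}
Here $p\ge p_d$, so that $\alpha_*=\frac{p-1}{3p-2}=\frac1{2+p'}$. All drivers in this section are smooth, and weak solutions are understood through \eqref{cl}.

\begin{theorem}\label{thm4}
Assume $(\mathbf H^1_\cA)$ and $(\mathbf H^2_\cA)$ with $p\ge p_d$. Let $N=1$ and $0\ne\xi\in\Cs$. There is $e\in H\setminus\{0\}$ such that, for every $u_0\in H$ with $(u_0,e)\ne0$, the following holds for all sufficiently large $\Lambda$. Let $(u_n,S_n)$ be any weak solutions with initial value $u_0$ and drivers
\[
Z^n(t):=\Lambda n^{-\alpha_*}\sin(nt).
\]
Then no weak-$*$ cluster point of $(u_n)$ in $L^\infty(0,T;H)$ is the velocity of a weak solution with data $(u_0,0)$.
\end{theorem}

\begin{rem}
The iterated integrals of a scalar path are $(Z_t-Z_s)^j/j!$. Hence $\bZ^n\to0$ boundedly in $\Cg$ for every $\alpha\le\alpha_*$, and $\|\bZ^n\|_\alpha\to0$ for $\alpha<\alpha_*$. For $p\ge p_d$, the stability assertion in Theorem \ref{thm1}(ii) thus holds for all noise fields if and only if $\alpha>\frac{p-1}{3p-2}$.
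\end{rem}

\subsection{Proof of main result}
We test the equation with harmonic gradients that are cut off near the wall. This is a quantitative use of the classical integral conditions on the vorticity of a no-slip flow (cf.~\cite{QV81}).

\begin{lemma}\label{harm}
There are $e\in H\setminus\{0\}$ and, for small $\varepsilon>0$, fields $v_\varepsilon\in\Cs$ such that for all $u\in V_p$,
\[
(u\otimes\xi,\nabla v_\varepsilon)=(u,e),\qquad |(u,v_\varepsilon)|\le C\varepsilon^{1/p'}\|\nabla u\|_{L^p},\qquad
\|\nabla v_\varepsilon\|_{L^p}\le C\varepsilon^{-1-1/p'} .
\]
\end{lemma}
\begin{proof}
There is a symmetric traceless matrix $M$ with $e:=P(M\xi)\ne0$. Otherwise $M\xi$ would be curl-free in $\R^d$ for all such $M$. Then $M\hat\xi(k)$ would be parallel to $k$ for all $M$ and all $k\ne0$. For a real vector $a\ne0$, the vectors $Ma$ fill $\R^d$. So the real and imaginary parts of $\hat\xi$ would vanish, which is impossible.

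The skew-symmetric field $\Sigma:=\frac1d(Mx\otimes x-x\otimes Mx)$ satisfies $\Div\Sigma=Mx$. With the cutoff $\chi_\varepsilon$ from Lemma \ref{layer}, set
\[
v_\varepsilon:=\Div\big((1-\chi_\varepsilon)\Sigma\big)=Mx-\Div(\chi_\varepsilon\Sigma).
\]
For small $\varepsilon$ we have $v_\varepsilon=Mx$ near the support of $\xi$, which gives the first assertion. Since $Mx$ is a gradient and $u$ vanishes on $\partial\cO$, we have $(u,v_\varepsilon)=(\chi_\varepsilon\Sigma,\nabla u)$. H\"older's inequality gives the second assertion. The third follows from $|\nabla v_\varepsilon|\le C+C\varepsilon^{-2}\mathbf 1_{\cO^\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
\textbf{Step 1.} Consider a weak solution with initial value $u_0$ and any smooth driver, and put $F:=S-u\otimes u$. Since $\kappa p\ge1$, we may use \eqref{GN} with $r=p$. Together with \eqref{EI}, it gives
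\begin{equation}\label{unif}
\|u\|_{L^\infty H}+\|u\|_{L^pV_p}+\|F\|_{L^1L^{p'}}+\|F\|_{L^{p'}L^1}\le C,
\end{equation}
where $C$ does not depend on the driver.

If the driver is zero, then $|(u(t)-u_0,v)|\le C_vt^{1/p}$ for $v\in\Cs$. Approximating $e$ by such fields, we find $t_0\in(0,T)$ such that $|(u(t)-u_0,e)|\le\frac12|(u_0,e)|$ for $t\le t_0$. Fix a nonnegative $\zeta\in C_c^\infty((0,t_0))$ with integral one. Every weak solution with data $(u_0,0)$ then satisfies
\begin{equation}\label{lower}
\Big|\int_0^T\zeta\,(u,e)\,dt\Big|\ge\frac12|(u_0,e)| .
\end{equation}

\textbf{Step 2.} By \eqref{cl} and Lemma \ref{harm},
\[
\Lambda n^{1-\alpha_*}\cos(nt)\,(u_n,e)=\tfrac d{dt}(u_n,v_\varepsilon)+(F_n,\nabla v_\varepsilon).
\]
Multiply by $\zeta(t)\cos(nt)$, integrate by parts and use \eqref{unif}. This yields
\[
\Lambda n^{1-\alpha_*}\Big|\int_0^T\zeta\cos^2(nt)\,(u_n,e)\,dt\Big|\le C_0\big(n\varepsilon^{1/p'}+\varepsilon^{-1-1/p'}\big),
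\]
with $C_0$ independent of $n$, $\varepsilon$ and $\Lambda$. For $\varepsilon=n^{-p'\alpha_*}$ the right side equals $2C_0n^{1-\alpha_*}$.

Next, for $v\in\Cs$, an integration by parts and \eqref{cl} give
\[
\Big|\int_0^T\zeta\cos(2nt)\,(u_n,v)\,dt\Big|\le\frac{C_v}n\big(1+\Lambda n^{1-\alpha_*}\big)\to0 .
\]
By density and \eqref{unif}, the same limit holds for $v=e$. Since $2\cos^2(nt)=1+\cos(2nt)$, every weak-$*$ cluster point $u$ satisfies
\[
\Big|\int_0^T\zeta\,(u,e)\,dt\Big|\le\frac{4C_0}\Lambda .
\]
This is incompatible with \eqref{lower} once $\Lambda>8C_0/|(u_0,e)|$.
\end{proof}

\section{Examples/Applications}\label{sec5}

Each law below is the subdifferential of a convex function of $p$-growth that is minimal at zero. It therefore satisfies $(\mathbf H^1_\cA)$ and $(\mathbf H^2_\cA)$.

\subsection{Power-law fluids}
Let $\cA(E)=(a+|E|^2)^{(p-2)/2}E$ with $a\ge0$. In three dimensions, Theorem \ref{thm3} gives martingale solutions with transport noise for all $p>\frac65$. Since $\alpha_*<\frac6{13}$ in this range, Theorem \ref{thm1} covers all these fluids as soon as $\alpha\ge\frac6{13}$. In two dimensions, martingale solutions exist for all $p>1$. For $d=2$ and $p=\frac53$, the sharp threshold for stability is $\frac29$.

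\subsection{Bingham and Herschel--Bulkley fluids}
Given a yield stress $\tau_*>0$, let
\[
\cA(E)=\tau_*\frac E{|E|}+|E|^{p-2}E\quad\text{for }E\ne0,\qquad\cA(0)=\{S:|S|\le\tau_*\}.
\]
For all $p>\frac{2d}{d+2}$, Theorems \ref{thm1} and \ref{thm3} give solutions whose stress satisfies this multi-valued law almost everywhere. For the Bingham fluid, where $p=2$, condition $(\mathbf H^3_\cA)$ holds as well. Its velocity is therefore unique in two dimensions.

\subsection{The Smagorinsky model}
Let $d=3$ and $\cA(E)=a_0E+a_1|E|E$ with $a_0,a_1>0$. Then $p=3$ and $(\mathbf H^3_\cA)$ holds. By Theorem \ref{thm2}, the solution map
\[
H\times\Cg\ni(u_0,\bZ)\longmapsto u\in C([0,T];H)
\]
is well defined and continuous for $\alpha>\frac27$. This covers the canonical lift of fractional Brownian motion with Hurst index above $\frac27$ (cf.~\cite[Chapter 15]{FV10}). By Theorem \ref{thm4}, the exponent $\frac27$ cannot be lowered in the continuity statement.

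\section{Appendix}

\subsection{Proof of Proposition \ref{prop}}\label{appprop}
We use the following form of Lyons' theorems. Let $\mathbb B$ be a Banach space and $\mathfrak A$ a Banach algebra with unit. Let $f_k:\mathbb B\to\mathbb B$ and $\Theta_k:\mathbb B\to\mathfrak A$ be smooth and bounded, with bounded derivatives of all orders. For Lipschitz $Z$, solve
\begin{equation}\label{rde}
\dot y=f_k(y)\dot Z^k,\qquad\dot Q=\Theta_k(y)Q\,\dot Z^k,\qquad y(0)=y_0,\quad Q(0)=I .
\end{equation}
Then the map $\bZ\mapsto(y,Q,Q^{-1})$ extends to $\Cg$. The extension sends bounded sets to bounded subsets of $C^\alpha$, and it turns bounded convergence into uniform convergence. This is the universal limit theorem for $(y,\int\Theta_k(y)\,dZ^k)$, followed by the extension theorem, which sums the series of iterated integrals for $Q^{\pm1}$. See \cite[Theorems 3.7, 3.10 and 5.3]{LCL07}.

The construction combines the Lagrangian form of the Leray projection, as in Ebin and Marsden \cite{EM70}, with Kato's parallel transport along a path of projections \cite{K50}.

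\textbf{Step 1 (An operator algebra).} Let $\mathfrak A_m$ consist of the operators $A$ on vector fields for which
\[
\|A\|_{L^m\to L^m}+\|A\|_{W^{1,m}\to W^{1,m}}+\sup_{\|\chi\|_{C^2(\overline\cO)}\le1}\|[A,\chi]\|_{L^m\to W^{1,m}}<\infty ,
\]
where $\chi$ is scalar. This is a Banach algebra, because $[AB,\chi]=A[B,\chi]+[A,\chi]B$. It contains the multiplications by $C^1$ matrix fields. Conjugation by composition with a $C^2$ diffeomorphism of $\overline\cO$ acts boundedly on it.

It also contains $P$. To see this, write $v=Pv+\nabla\pi$ with $\pi$ of mean zero. Then
\[
[P^\perp,\chi]v=P(\pi\nabla\chi)+\nabla\pi_1,\qquad\text{where }\Delta\pi_1=Pv\cdot\nabla\chi,\quad\partial_\nu\pi_1=0 .
\]
Both terms are bounded in $W^{1,m}$ by $C\|\chi\|_{C^2}\|v\|_{L^m}$. We put $\mathfrak A:=\mathfrak A_m\cap\mathfrak A_2$.

\textbf{Step 2 (Short times).} Extend the $\xi_k$ to fields in $C_c^\infty(\R^d)$, and let $\mathbb B:=H^4(\cO;\R^d)\subset C^2(\overline\cO)$. The maps $f_k(\Phi):=\xi_k\circ\Phi$ are smooth on $\mathbb B$, with derivatives bounded on bounded sets. For $\Phi$ in a small ball around the identity, put $G:=(\nabla\Phi)^{-\mathsf T}$ and
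\begin{align*}
\mathcal P(\Phi)&:=I-GP^\perp\big(P+P^\perp G^{\mathsf T}GP^\perp\big)^{-1}P^\perp G^{\mathsf T},\\
\Theta_k(\Phi)&:=\big[\mathcal P'(\Phi)f_k(\Phi),\mathcal P(\Phi)\big].
\end{align*}
The inverse is given by a Neumann series in $\mathfrak A$. So $\mathcal P$ and $\Theta_k$ are smooth $\mathfrak A$-valued maps with bounded derivatives on a small ball. Since $\mathbb B$ is a Hilbert space, we can multiply $f_k$ and $\Theta_k$ by a smooth cutoff supported in this ball and equal to one near the identity. Now solve \eqref{rde} with $y_0={\rm id}$ and write $y=\Phi$. By the H\"older bound, the cutoff is inactive on an interval $[0,\tau]$, where $\tau>0$ is uniform on bounded subsets of $\Cg$. For $t\le\tau$, set
\[
T_tv:=v\circ\Phi_t^{-1},\qquad U_t:=T_tQ_t .
\]

Suppose that $Z$ is Lipschitz. Then $\Phi_t$ is the flow of $\dot Z^k\xi_k$. By $(\mathbf H_\xi)$ it is a volume-preserving diffeomorphism of $\overline\cO$. The operator $P_t:=\mathcal P(\Phi_t)$ is the orthogonal projection in $L^2$ with kernel $\{G\nabla\pi\}$, so $P_t=T_t^{-1}PT_t$. Moreover,
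\[
\dot Q_t=[\dot P_t,P_t]Q_t.
\]
The commutator is skew-symmetric, so $Q_t$ is orthogonal in $L^2$. Differentiating $P_t^2=P_t$ gives $P_t\dot P_tP_t=0$ and $[[\dot P_t,P_t],P_t]=\dot P_t$. Hence
\[
P_tQ_t=Q_tP,\qquad P_t\dot Q_tP=0 .
\]
The first identity shows that $U_t$ commutes with $P$. So $U_t$ is orthogonal on $H$ and is an isomorphism of $X_m$. For $v\in X_2$ we have
\[
\tfrac d{dt}U_tv=-\dot Z^k(\xi_k\cdot\nabla)U_tv+T_t\dot Q_tv .
\]
Applying $P$ and using the second identity, we get the first formula in (iv). The second formula follows by duality.

For general $\bZ$ we pass to the limit from Lipschitz drivers. Under bounded convergence, $\Phi^n\to\Phi$ in $C^2$ and $(Q^n)^{\pm1}\to Q^{\pm1}$ in $\mathfrak A$, uniformly on $[0,\tau]$. Since the Jacobians equal one, the inverse flows are bounded in $C^2$ and converge in $C^1$. Hence the composition operators converge strongly in $W^{1,m}$. This proves (i) and (iii) on $[0,\tau]$.

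\textbf{Step 3 (Arbitrary times).} Restart the construction at time $\tau$. For $t\in[\tau,2\tau]$ this gives $\Phi_{t,\tau}$, $Q_{t,\tau}$ and $U_{t,\tau}$. Put $\Phi_t:=\Phi_{t,\tau}\circ\Phi_\tau$ and $U_t:=U_{t,\tau}U_\tau$. Then $U_t=T_tQ_t$ with
\[
Q_t:=T_\tau^{-1}Q_{t,\tau}T_\tau Q_\tau .
\]
After finitely many restarts we obtain (i), (iii) and (iv) on $[0,T]$, together with $\|Q_t-Q_s\|_{\mathfrak A}\le C|t-s|^\alpha$. For Lipschitz $Z$, the equation in (iv) determines $U_t$ on $H$, because the $L_k$ are skew-symmetric. So $U_t$ depends neither on $m$ nor on $\tau$, and the same holds for rough drivers by (iii).

Finally, $(\Gamma_t-\Gamma_s)v$ is the trace of $(Q_t-Q_s)v$, which gives \eqref{G1}. If $v$ is supported in $\cO'$, choose $\chi\in C_c^\infty(\cO)$ equal to one on $\cO'$. Then $(Q_t-Q_s)v$ and $[Q_t-Q_s,\chi]v$ have the same trace. This gives \eqref{G2}. \hfill$\square$

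\subsection{A parabolic div-curl lemma}\label{appdc}
We work on $\cO_T$ or on $\T^{1+d}$. Let $(f_n)$ be bounded in $L^a$, where $1<a<\infty$. An \emph{equi-integrable part} of $(f_n)$ is a sequence $(f_n^\flat)$ such that $|f_n^\flat|^a$ is equi-integrable and $f_n-f_n^\flat\to0$ in measure. In that case $f_n-f_n^\flat\to0$ in $L^b$ for every $b<a$.

Suppose that $(B_n)\subset L^{p'}$ and $(E_n)\subset L^p$ have equi-integrable parts. We write
\[
B_n\perp E_n\qquad\text{if}\qquad\int B_n^\flat:E_n^\flat\to0 .
\]
The following facts are standard (cf.~\cite{FMP98}).

\begin{lemma}\label{flat}
\begin{enumerate}[(i)]
\item Along a subsequence, there is an equi-integrable part of the form $f_n\mathbf 1_{A_n}$, where the measure of the complement of $A_n$ tends to zero.
\item Two equi-integrable parts differ by a sequence tending to zero in $L^a$. In particular, the relation $\perp$ is well defined.
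\item Let $\mathcal T_n$ be linear operators that are uniformly bounded on each $L^b$, $1<b<\infty$. Then $\mathcal T_nf_n^\flat$ is an equi-integrable part of $\mathcal T_nf_n$. Consequently, $\mathcal T_n^*B_n\perp E_n$ if and only if $B_n\perp\mathcal T_nE_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) is the biting lemma applied to $|f_n|^a$, and (ii) is Vitali's theorem. For (iii), note first that $\mathcal T_n(f_n-f_n^\flat)\to0$ in $L^b$ for $1<b<a$. Next, $f_n^\flat$ is the sum of a uniformly bounded sequence and a sequence that is arbitrarily small in $L^a$. So $\mathcal T_nf_n^\flat$ is the sum of a sequence bounded in $L^{2a}$ and a sequence that is arbitrarily small in $L^a$. This gives equi-integrability.
\end{proof}

Let $m>\max\{p,p'\}$. For smooth vector fields on $\T^{1+d}=\T\times\T^d$, put
\begin{equation}\label{Wnorm}
\|\varphi\|_{\mathbb W}:=\|\varphi\|_{L^mW^{1,m}}+\|\partial_t\varphi\|_{L^mW^{-1,m}} .
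\end{equation}

\begin{lemma}\label{embed}
If $\beta<\frac12-\frac1m$, then every set that is bounded for $\|\cdot\|_{\mathbb W}$ is relatively compact in $C^\beta(\T;L^m)$.
\end{lemma}
\begin{proof}
Interpolation between $W^{1,m}$ and $W^{-1,m}$ gives $\|\varphi(\cdot+h)-\varphi\|_{L^mL^m}\le C|h|^{1/2}\|\varphi\|_{\mathbb W}$. By the Besov embedding in time, the set is bounded in $C^{1/2-1/m}(\T;L^m)$. By the Kolmogorov--Riesz theorem, it is relatively compact in $L^m(\T^{1+d})$. Interpolating between these two facts proves the lemma.
\end{proof}

The last lemma replaces the Lipschitz truncation. The relation $\gamma=\lambda^{p-2}$ in its proof is the intrinsic scaling also used in \cite{DRW10}.

\begin{lemma}\label{divcurl}
Let $y_n$ be bounded in $L^p(\T;W^{1,p}(\T^d))$ and let $B_n$ be bounded in $L^{p'}(\T^{1+d})$. Suppose that $\nabla y_n$ and $B_n$ have equi-integrable parts, and that
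\[
\sup\Big\{\int_{\T^{1+d}}\big[y_n\cdot\partial_t\varphi-B_n:\nabla\varphi\big]\ :\ \varphi\text{ smooth},\ \|\varphi\|_{\mathbb W}\le1\Big\}\to0 .
\]
Then $B_n\perp\nabla y_n$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} For $\gamma>0$, let $\mathcal H_\gamma$ be the Fourier multiplier $(\partial_t-\gamma\Delta)^{-1}$, set equal to zero on the modes with spatial frequency $k=0$. On matrix fields define
\[
\mathcal C_\gamma:=I+2\gamma\nabla\mathcal H_\gamma\Div .
\]
On each row, its symbol is the identity on $k^\perp$, and on $k$ it is multiplication by
\[
\frac{i\tau-\gamma|k|^2}{i\tau+\gamma|k|^2}.
\]
Hence $\mathcal C_\gamma$ is an isometry of $L^2$. It is bounded on $L^m$ and on $L^{m'}$ with a norm independent of $\gamma$. This follows from maximal regularity for the heat equation on $\R^{1+d}$, a rescaling of time and transference to the torus.

Put $E_n:=\nabla y_n$ and $\mathcal R_n:=\partial_ty_n-\Div B_n$. Then $(\partial_t-\gamma\Delta)y_n=\Div(B_n-\gamma E_n)+\mathcal R_n$, and so
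\[
B_n+\gamma E_n=\mathcal C_\gamma(B_n-\gamma E_n)+2\gamma\nabla\mathcal H_\gamma\mathcal R_n .
\]
Maximal regularity also gives $\|\mathcal H_\gamma^*\Div B\|_{\mathbb W}\le C_\gamma\|B\|_{L^m}$ for smooth $B$. By duality, $\nabla\mathcal H_\gamma\mathcal R_n\to0$ in $L^{m'}$. Since $m'<\min\{p,p'\}$, we conclude that for every fixed $\gamma$,
\begin{equation}\label{cayley}
(B_n^\flat+\gamma E_n^\flat)-\mathcal C_\gamma(B_n^\flat-\gamma E_n^\flat)\to0\quad\text{in }L^{m'} .
\end{equation}

\textbf{Step 2.} Let $\Xi_n:=\max\{|E_n^\flat|,|B_n^\flat|^{1/(p-1)}\}$, so that $\Xi_n^p$ is equi-integrable. Since $m>\max\{p,p'\}$, there is $\delta>0$ with
\[
m'\max\{1,p-1\}\le p-\delta,\qquad m\min\{1,p-1\}\ge p+\delta .
\]
For $\lambda\ge1$, define
\[
\omega(\lambda):=\sup_n\int\Xi_n^p\min\{\Xi_n/\lambda,\lambda/\Xi_n\}^\delta .
\]
Splitting the integral at $\Xi_n=\sqrt\lambda$ shows that $\omega(\lambda)\to0$ as $\lambda\to\infty$.

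Choose $\gamma:=\lambda^{p-2}$. Write $B_n^\flat\pm\gamma E_n^\flat=a_n^\pm+b_n^\pm$, where $a_n^\pm$ is the restriction to $\{\Xi_n\le\lambda\}$ and $b_n^\pm$ is the restriction to $\{\Xi_n>\lambda\}$. The pointwise bound
\[
|B_n^\flat\pm\gamma E_n^\flat|\le\lambda^{p-1}\big[(\Xi_n/\lambda)^{p-1}+\Xi_n/\lambda\big]
\]
and the choice of $\delta$ give
\[
\|a_n^\pm\|_{L^m}\le C\lambda^{p-1}\big(\lambda^{-p}\omega(\lambda)\big)^{1/m},\qquad
\|b_n^\pm\|_{L^{m'}}\le C\lambda^{p-1}\big(\lambda^{-p}\omega(\lambda)\big)^{1/m'} .
\]
Since $\mathcal C_\gamma$ is an isometry of $L^2$,
\[
4\gamma\int_{\{\Xi_n\le\lambda\}}B_n^\flat:E_n^\flat=\|a_n^+\|_{L^2}^2-\|\mathcal C_\gamma a_n^-\|_{L^2}^2
=\int(a_n^+-\mathcal C_\gamma a_n^-):(a_n^++\mathcal C_\gamma a_n^-).
\]
By \eqref{cayley}, the first factor equals $\mathcal C_\gamma b_n^--b_n^++o(1)$ in $L^{m'}$. H\"older's inequality therefore bounds the upper limit of the modulus of the right side by
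\[
C\lambda^{2p-2}\lambda^{-p}\omega(\lambda)=C\gamma\,\omega(\lambda).
\]
Dividing by $4\gamma$, we obtain
\[
\limsup_{n\to\infty}\Big|\int B_n^\flat:E_n^\flat\Big|\le C\omega(\lambda)+\sup_n\int_{\{\Xi_n>\lambda\}}\Xi_n^p ,
\]
with $C$ independent of $\lambda$. The right side tends to zero as $\lambda\to\infty$.
\end{proof}

\end{document}
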